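\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sph}{\mathrm{S}}
\newcommand{\RP}{\R\mathrm{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\g}[2]{\langle #1,#2\rangle}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\scrS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}
\title{The structure of semiparallel submanifolds of space forms}
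\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A submanifold of a space form is semiparallel if at every point it has second order contact with a parallel submanifold. We determine the local structure of these submanifolds in arbitrary dimension and codimension. In Euclidean space they are, on an open dense set, exactly the local extrinsic products of standard embeddings of symmetric R-spaces, isotropic immersions of Veronese type, and a rotation submanifold over a flat profile with flat normal bundle. This is the extrinsic counterpart of Szab\'o's structure theorem for semisymmetric spaces. It rests on a splitting theorem which holds at every point and in every space form. In particular, a connected semiparallel submanifold is parallel as soon as its curvature tensor at one point has no Euclidean factor and no factor of constant curvature. We also treat complete submanifolds and prove Lumiste's conjecture on semiparallel submanifolds of conullity two.
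\end{abstract}

\section{Introduction}
Let $Q$ be a Euclidean space, a sphere or a hyperbolic space. We realize $Q$ as a Euclidean space $\E$, or as a quadric in a Euclidean or Lorentzian vector space $\E$. An isometric immersion $f:M\to Q$ will always be regarded as a map into $\E$, with second fundamental form $h$, shape operators $S_\xi$ and normal connection $\nabla^\bot$. The equations of Gau{\ss} and Ricci read
\begin{equation}\label{eq:GR}
R(x,y)z=S_{h(y,z)}x-S_{h(x,z)}y\,,\qquad R^\bot(x,y)\xi=h(x,S_\xi y)-h(S_\xi x,y)\,.
\end{equation}
By the Codazzi equation, $C:=\nabla h$ is totally symmetric. If $C=0$, then $f$ is called \emph{parallel}.

\begin{definition}
$f$ is \emph{semiparallel} if
\begin{equation}\label{eq:sp}
R^\bot(x,y)\,h(z,w)=h(R(x,y)z,w)+h(z,R(x,y)w)
\end{equation}
holds for all tangent vectors. Equivalently, $\nabla C$ is totally symmetric.
\end{definition}

It makes no difference whether this is required in $Q$ or in $\E$. By~\eqref{eq:GR}, it is an algebraic condition on $h$ at each point.

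Eq.~\eqref{eq:sp} is the basic integrability condition for parallel immersions (cf.~\cite{J2}). It is the infinitesimal form of the equivariance of $h$ by which Jentsch~\cite{J1} converts an intrinsic product structure of a parallel submanifold into a splitting of its first normal bundle. Here we keep~\eqref{eq:sp} and drop the equation $C=0$. There is then still a product structure at each point, and we ask how it integrates.

The intrinsic version of this question concerns the \emph{semisymmetric} spaces, defined by $R(x,y)\cdot R=0$. It was answered by Szab\'o~\cite{Sz}. The extrinsic version goes back to Deprez, who classified semiparallel surfaces and hypersurfaces of Euclidean space~\cite{D1,D2}. Dillen and N\"olker~\cite{DN} classified the semiparallel submanifolds with flat normal bundle. Lumiste's monograph~\cite{L3} treats dimension three, codimension two, and the submanifolds which osculate certain classical orbits, such as those of Segre, Pl\"ucker and Veronese. To our knowledge, no structure theorem was available in general dimension and codimension.

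Three kinds of examples show what such a theorem has to allow for.

\begin{example}\label{ex:flat}
Every flat submanifold with flat normal bundle is semiparallel. This includes all curves.
\end{example}

\begin{definition}
An isometric immersion $g:L\to\E$ with $\dim L\geq2$ is of \emph{Veronese type with parameter $a\geq 0$} if there is a positive function $\lambda$ such that
\begin{equation}\label{eq:Ver}
\g{h(x,y)}{h(z,w)}=(2\lambda+a^2)\g xy\g zw+\lambda\big(\g xz\g yw+\g xw\g yz\big)\,.
\end{equation}
\end{definition}

In other words, at each point all sectional curvatures have the same value $K>a^2$, and $|h(x,x)|^2=4K-3a^2$ for all unit vectors $x$. For $a=0$, Eq.~\eqref{eq:Ver} says that $h$ agrees pointwise with the second fundamental form of a Veronese embedding of $\RP^m$, so $g$ is semiparallel.

\begin{example}\label{ex:Ver}
For $0<\beta^2\leq1/6$ consider the map $x\mapsto(\sqrt{1-3\beta^2}\,x,\ \beta\,x\otimes x\otimes x)$ on the unit sphere $\Sph^m$. It is isometric, with $|h(v,v)|^2=1+18\beta^2$ for unit vectors $v$. So it is of Veronese type with $a^2=1-6\beta^2$. For $\beta^2=1/6$ it is semiparallel. It is not parallel, because it is injective and hence differs from the Veronese immersion.
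\end{example}

\begin{example}[Logarithmic spiral tubes, cf.~\cite{L3}]\label{ex:spiral}
Let $k\geq2$ and $\omega>0$. The immersion $\R_+\times\Sph^k\to\C^{k+1}$, $(t,y)\mapsto t^{1+\ii\omega}\,y$, is semiparallel and not parallel. At each point it osculates a rescaled copy of the Segre submanifold $\Sph^1\cdot\Sph^k:=\{e^{\ii\varphi}y\mid\varphi\in\R,\ y\in\Sph^k\}$.
\end{example}

We will show that, apart from round spheres, these phenomena are the only ones. \textbf{\boldmath Unless a converse is being stated or proved, $M$ is connected and $f:M\to Q$ is a smooth semiparallel isometric immersion.} Analyticity is never assumed.

\subsection*{Plan of the article}
Section~\ref{se:overview} contains the statements; the main result is Theorem~\ref{th:main}. The proofs occupy Sections~\ref{se:cont}--\ref{se:global}, and the appendix collects what we need about symmetric R-spaces.

The key observation is that certain components of $\nabla h$ lie in the first prolongation of the space of shape operators, and that this prolongation almost always vanishes. Prolongations of the second fundamental form go back to E.~Cartan and are a standard tool in projective rigidity (cf.~\cite{HY}). We combine them with an identity of Simons' type~\cite{Si} and, for four kinds of R-spaces, with Szab\'o's theorem.

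\section{Overview}\label{se:overview}
\subsection{The blocks of the second fundamental form}
By a \emph{model} we mean a standard embedding, of any size, of an irreducible symmetric R-space (see the appendix).

A semiparallel bilinear map is the second fundamental form of a complete parallel submanifold of $Q$, see~\cite{BR,L1}. These submanifolds were classified in~\cite{Fe,BR,Ta}, which gives the following.

\begin{proposition}\label{p:blocks}
For each $p\in M$ there is an orthogonal decomposition $T_pM=D_0\oplus D_1\oplus\cdots\oplus D_r$ with the following properties, where $N_j$ is the span of $h(D_j,D_j)$.
\begin{enumerate}
\item $h(D_i,D_j)=0$ and $N_i\bot N_j$ for $i\neq j$.
\item On $D_0$ we have $h=\g\cdot\cdot\,\eta_0$ with $\g{\eta_0}{\eta_0}\leq0$. In particular, $h$ vanishes on $D_0$ if $\E$ is Euclidean.
\item For $j\geq1$, the space $N_j$ is positive definite and $h|D_j$ is, up to linear isometries, the second fundamental form of a model.
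\end{enumerate}
\end{proposition}

Whenever (a) holds, we say that $h$ is the \emph{direct sum} of its restrictions. By~\eqref{eq:GR}, a direct sum satisfies~\eqref{eq:sp} if and only if each summand does.

We call $D_1,\ldots,D_r$ the \emph{blocks} at $p$. The \emph{scale} of a block $D$ is the length $\kappa$ of its mean curvature vector $\eta:=\operatorname{trace}(h|D)/\dim D$.

\begin{lemma}\label{le:cont}
The blocks are uniquely determined. Moreover:
\begin{enumerate}
\item Every block at $p$ extends near $p$ to a unique smooth distribution consisting of blocks. Their models are homothetic to each other.
\item Let $q_\nu\to q$, and let blocks at $q_\nu$ be given whose scales are bounded away from zero. Then a subsequence converges to a block at $q$, and the models in this subsequence are homothetic to that of the limit.
\end{enumerate}
\end{lemma}

This is proved in Section~\ref{se:cont}. By (a), $\dim D_0$ is upper semicontinuous. Hence it is locally constant on an open dense set, whose points we call \emph{regular}.

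\begin{definition}
The round spheres $\Sph^m$ ($m\geq1$), the Veronese embeddings of $\RP^m$ ($m\geq2$) and the Segre submanifolds $\Sph^1\cdot\Sph^k$ ($k\geq2$) are called \emph{flexible}. All other models, and the blocks belonging to them, are called \emph{rigid}.
\end{definition}

\subsection{Splitting off a block}
\begin{theorem}\label{th:split}
Let $D$ be a block at an arbitrary point $p$, with $\dim D\geq2$ and model $P$. Then a neighbourhood of $p=(b_0,y_0)$ is a warped product $B\times_\rho L$ with $\Hess\rho=0$, the \emph{profile} $F:=f(\cdot,y_0)$ is semiparallel, and $f$ has the following form.
\begin{enumerate}
\item If $P$ is rigid, then $\rho=1$, $TL=D$, and $f$ is the extrinsic product of an immersion of $B$ with an open part of $P$.
\item If $P$ is $\Sph^m$ or $\RP^m$, then $TL=D$ and
$$f(b,y)=F_0(b)+\rho(b)\,g(y)\,.$$
Here $g:L\to\E$ is isometric. It is an open part of a round sphere if $P=\Sph^m$, and of Veronese type with parameter $|\nabla\rho|$ if $P=\RP^m$.
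\item If $P=\Sph^1\cdot\Sph^k$, then $L$ is open in the unit sphere $\Sph^k$. There is an orthogonal splitting $\E=\E_0\oplus\C^{k+1}$ such that, up to a translation,
$$f(b,y)=(F_0(b),z(b)\,y)\,,\qquad z=\rho\,e^{\ii\varphi}\,,\qquad\nabla\varphi\neq0\,.$$
The second fundamental form of $F=(F_0,z)$ satisfies $h^F(\nabla\varphi,\cdot)=d\varphi\otimes\eta$, where $\eta$ is the normal component of $-\rho^{-2}(0,z)$.
\end{enumerate}
Conversely, let an isometric immersion of $B\times_\rho L$ with $\Hess\rho=0$ have one of these three forms. If its profile is semiparallel, then so is the immersion.
\end{theorem}

The proof is given in Section~\ref{se:split}. Near a regular point we may apply the theorem repeatedly, until all remaining blocks are umbilical. Thus, in every space form, the semiparallel submanifolds arise near their regular points by the constructions (a)--(c) from those with flat normal bundle, which are known by~\cite{DN}.

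\subsection{The classification}
In Euclidean space the outcome can be written in closed form. Let $\K_j\in\{\R,\C\}$, and let
$$F=(F_0,z_1,\ldots,z_k):B\to\R^d\times\K_1\times\cdots\times\K_k$$
be an isometric immersion with $z_j=\rho_je^{\ii\varphi_j}$ and $\rho_j>0$. We put $\varphi_j=0$ if $\K_j=\R$. Let $\eta_j$ be the component normal to $F$ of the vector $-\rho_j^{-2}z_j\in\K_j$.

Further, let $g_j:L_j\to\Sph^{l_j}\subset\R^{l_j+1}$ be isometric immersions into unit spheres, with $\dim L_j\geq2$. Then
\begin{equation}\label{eq:rot}
(b,y_1,\ldots,y_k)\mapsto\big(F_0(b),\,z_1(b)g_1(y_1),\ldots,z_k(b)g_k(y_k)\big)\in\R^d\times\prod_j\K_j^{l_j+1}
\end{equation}
is called a \emph{rotation immersion} with profile $F$. We allow $k=0$.

\begin{definition}\label{de:adm}
A rotation immersion is \emph{admissible} if the following holds.
\begin{enumerate}
\item $B$ is flat and $F$ has flat normal bundle.
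\item The $\rho_j$ are affine functions on $B$ with mutually orthogonal gradients.
\item If $\K_j=\R$, then $g_j$ is the inclusion of an open part of $\Sph^{l_j}$, or it is of Veronese type (as a map into $\R^{l_j+1}$) with parameter $|\nabla\rho_j|$.
\item If $\K_j=\C$, then $g_j$ is the inclusion of an open part of $\Sph^{l_j}$, we have $\nabla\varphi_j\neq0$, and $h^F(\nabla\varphi_j,\cdot)=d\varphi_j\otimes\eta_j$.
\end{enumerate}
\end{definition}

\begin{theorem}[Main Theorem]\label{th:main}
Let $f:M\to\R^n$ be semiparallel. Near every regular point, and up to a rigid motion, $f$ is an extrinsic product of
\begin{itemize}
\item open parts of standard embeddings of irreducible symmetric R-spaces,
\item immersions of Veronese type with parameter $0$, and
\item at most one admissible rotation immersion.
\end{itemize}
Conversely, every such product is semiparallel.
\end{theorem}

The proof is given in Section~\ref{se:main}. The semiparallel submanifolds of $\Sph^{n-1}$ are the members of this list which lie in $\Sph^{n-1}$.

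The flat profiles and the immersions of Veronese type are characterized by differential equations, which we do not attempt to solve. This is the same level of description as in the known special cases~\cite{D1,DN}.

\subsection{Rigidity, completeness and intrinsic geometry}
\begin{corollary}\label{co:rigid}
If $T_pM$ is a sum of rigid blocks for a single point $p$, then $f$ is parallel. This applies in particular if the curvature tensor at $p$ has no Euclidean factor and no factor of constant curvature.
\end{corollary}

Following Lumiste, call a model $P$ \emph{umbilic-like} if every connected submanifold which osculates a homothetic copy of $P$ at each point is part of one such copy. This property was known for some classical families~\cite{L3}. Corollary~\ref{co:rigid} and Examples~\ref{ex:flat}, \ref{ex:Ver} and~\ref{ex:spiral} decide it in all cases: \emph{every model is umbilic-like except for $\Sph^1$, $\RP^m$ and $\Sph^1\cdot\Sph^k$.}

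\begin{theorem}\label{th:complete}
Let $M$ be complete and simply connected, and let $f:M\to\R^n$ be semiparallel. Then $f$ is globally an extrinsic product $f_0\times f_1\times\cdots\times f_s$ with the following factors.
\begin{enumerate}
\item For $j\geq1$, either $f_j$ is a covering of a model of dimension at least $2$, or it is an immersion of Veronese type with parameter $0$, defined on a round sphere of dimension at least $3$.
\item Near each of its regular points, $f_0$ is an extrinsic product of surfaces of Veronese type with parameter $0$ and a flat immersion with flat normal bundle.
\end{enumerate}
\end{theorem}

A Riemannian manifold has \emph{conullity two} if the nullity distribution of $R$ has codimension two. It is then of \emph{planar type} (cf.~\cite{BKV}) if all splitting tensors of this distribution are multiples of the identity. Lumiste conjectured that only this type occurs among semiparallel submanifolds, and verified this in dimension three and for flat normal bundle~\cite{L2,L3}.

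\begin{corollary}\label{co:intrinsic}
Let $f:M\to\R^n$ be semiparallel.
\begin{enumerate}
\item Near each regular point, $M$ is a Riemannian product of a locally symmetric space, surfaces of positive curvature, and cones $dt^2+t^2ds_L^2$. Here each $L$ is a surface of curvature greater than $1$ or a space of constant curvature greater than $1$.
\item If $M$ has conullity two, then it is of planar type.
\end{enumerate}
\end{corollary}

These three results are proved in Section~\ref{se:global}.

\section{Proof of Lemma~\ref{le:cont}}\label{se:cont}
Throughout the article we put
$$G(x,y,z,w):=\g{h(x,y)}{h(z,w)}\,,\qquad\Lambda(x,y):=S_{h(x,y)}+R(x,y)\,.$$
The operators $\Lambda(x,y)$ depend only on $G$. Let $D$ be a block. By Lemma~\ref{le:model}, those with $x,y\in D$ act irreducibly on $D$, their span contains $\Id_D$, and they vanish on $D^\bot$. Hence the blocks are exactly the irreducible $\Lambda$-invariant subspaces on which the form $x\mapsto\operatorname{trace}\Lambda(x,x)$ is positive definite. This proves uniqueness.

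Let $q_\nu\to q$. Up to homothety there are only finitely many models of each dimension, the scales are bounded in terms of $G$, and orthogonal groups are compact. After passing to a subsequence we may therefore assume that the decompositions of Proposition~\ref{p:blocks} converge, together with the restrictions of $G$ to their summands, and that the models are constant up to homothety.

The limit is a decomposition of $G_q$. By the characterization above, the blocks at $q$ are exactly the limits of those blocks whose scales do not tend to zero. This proves (b).

It also shows that, given a block $D$ at $p$, every point $q$ near $p$ has a block $D_q$ with homothetic model such that $D_q\to D$ as $q\to p$. This block is unique, since different blocks are orthogonal. Extend the mean curvature vector of $D$ to a smooth normal field $\xi$. Then $S_\xi$ preserves $D_q$, and at $p$ it is $\kappa^2$ times the projection onto $D$. So $D_q$ is the sum of the eigenspaces of $S_\xi$ with eigenvalue greater than $\kappa(p)^2/2$, and it depends smoothly on $q$. \qed

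\section{Proof of Theorem~\ref{th:split}}\label{se:split}
We extend $D$ as in Lemma~\ref{le:cont} and put $m:=\dim D\geq2$ and $D':=D^\bot$. The span $N$ of $h(D,D)$ is a smooth, positive definite subbundle of the normal bundle, and
\begin{equation}\label{eq:sum}
h(D,D')=0\,,\qquad h(D',D')\bot N\,,\qquad\g{\eta}{h(x,y)}=\kappa^2\g xy\quad(x,y\in D)\,.
\end{equation}
Let $\scrS:=\{S_\xi|D\}$. Its first prolongation $\scrS^{(1)}$ is the space of symmetric trilinear forms $c$ on $D$ with $c(x,\cdot,\cdot)\in\scrS$ for all $x$. A subbundle used as a subscript denotes the orthogonal projection onto it.

\subsection{The Codazzi equation along a block}
\begin{lemma}\label{le:codazzi}
Let $x,y$ be sections of $D$, and let $z$ be a section of $D'$.
\begin{enumerate}
\item There is a section $\theta$ of $D'$ with $(\nabla_xy)_{D'}=\g xy\,\theta$. It satisfies
\begin{equation}\label{eq:mixed}
C(x,y,z)=\g\theta z\,h(x,y)-\g xy\,h(\theta,z)\,,\qquad z(\kappa)=\kappa\,\g\theta z\,.
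\end{equation}
\item If $\xi\bot N$ or $\xi=\eta$, then the restriction of $\g C\xi$ to $D$ lies in $\scrS^{(1)}$.
\item If $P\neq\RP^m$, there is a section $v$ of the nullity of $R|D$ such that
\begin{equation}\label{eq:v}
x(\kappa)=\kappa\,\g vx\,,\qquad(\nabla^\bot_x\eta)_N=2\g vx\,\eta-h(v,x)\,.
\end{equation}
\item If $C|D=0$, then $D'$ is autoparallel.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X\in TM$ be arbitrary and let $e_1,\ldots,e_m$ be an orthonormal frame of $D$. Differentiating the definition of $\eta$ and the last equation of~\eqref{eq:sum} gives
\begin{gather}
\textstyle\sum_aC(X,e_a,e_a)=m\,\nabla_X^\bot\eta\,,\label{eq:trace}\\
\g{\nabla^\bot_X\eta}{h(x,y)}+\g\eta{C(X,x,y)}=X(\kappa^2)\g xy\,.\label{eq:deta}
\end{gather}

For (a): Put $\beta_zx:=(\nabla_xz)_D$. Differentiating $h(y,z)=0$ along $x$ yields
$$C(x,y,z)=-h((\nabla_xy)_{D'},z)-h(y,\beta_zx)\,.$$
The $N$-component $-h(y,\beta_zx)$ is symmetric in $x,y$. Since $\Id\in\scrS$, it follows that $\beta_z$ is self-adjoint and commutes with $\scrS$. Eq.~\eqref{eq:deta} with $X=z$ gives
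$$\kappa^2\beta_z=S_{\nabla_z^\bot\eta}|D-z(\kappa^2)\,\Id\in\scrS\,.$$
By Lemma~\ref{le:model}(b), $\beta_z=-\g\theta z\,\Id$ for some $\theta\in D'$. This proves (a) except for the formula for $z(\kappa)$, which follows by pairing~\eqref{eq:trace} with $\eta$.

For (b): Let $\xi$ be a normal field orthogonal to $N$, and let $w\in D$. Differentiating $\g{h(y,w)}\xi=0$ gives
\begin{equation}\label{eq:perp}
\g{C(x,y,w)}\xi=-\g{h(y,w)}{\nabla^\bot_x\xi}\,.
\end{equation}
So the claim holds for $\xi$. For $\eta$ it follows from~\eqref{eq:deta} with $X\in D$.

For (c): By (b) and Lemma~\ref{le:model}(c), we have $\g C\eta=G(v,\cdot,\cdot,\cdot)$ on $D$, with $v$ in the nullity of $R|D$. Then~\eqref{eq:deta} says that
$$(\nabla^\bot_x\eta)_N=2\kappa^{-1}x(\kappa)\,\eta-h(v,x)\,.$$
Pairing this with $\eta$ gives $x(\kappa)=\kappa\g vx$.

For (d): Apply~\eqref{eq:perp} to $\xi=h(z,z')$, where $z,z'$ are sections of $D'$. We have
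$$(\nabla^\bot_x\xi)_N=C(x,z,z')_N=-h((\nabla_zz')_D,x)\,,$$
where the last equality comes from differentiating $h(z',x)=0$ along $z$. So $C|D=0$ implies $h((\nabla_zz')_D,x)=0$ for all $x\in D$. By~\eqref{eq:sum}, $(\nabla_zz')_D=0$.
\end{proof}

\subsection{Rigid blocks}
We show that
\begin{equation}\label{eq:goal}
\theta=0\quad\text{and}\quad C|D=0\,.
\end{equation}
This implies Theorem~\ref{th:split}(a). Indeed, $D$ and $D'$ are then autoparallel, so $M=B\times L$ locally. As $h(D,D')=0$, we have $f(b,y)=F_0(b)+g(y)$ with $dF_0\bot dg$ (cf.~\cite{Mo}). The immersion $g$ is parallel, spans the Euclidean space $D\oplus N$, and has the second fundamental form of $P$. By~\cite{St} it is an open part of $P$.

\paragraph{Case 1: $P$ has no Euclidean factor.}
Here $\scrS^{(1)}=0$ by Lemma~\ref{le:model}(c), and $v=0$. By Lemma~\ref{le:codazzi}(b) and (c), the form $C|D$ takes values in $N$, and both $\kappa$ and $\eta$ are parallel along $D$.

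Write $h_{bc}$ and $C_{abc}$ for the components in an orthonormal frame of $D$, and put $|h|^2:=\sum|h_{bc}|^2$ and $|C|^2:=\sum|C_{abc}|^2$. Since $|h|^2$ is a constant multiple of $\kappa^2$, we have the identities
$$\textstyle\sum_{b,c}\g{C_{abc}}{h_{bc}}=0\,,\qquad\sum_aC_{aac}=0\,.$$
Choose the frame such that $\nabla_{e_a}e_b=\delta_{ab}\theta$ at a given point. As $\nabla C$ is totally symmetric,
$$\sigma:=\sum\g{(\nabla_{e_a}C)(e_a,e_b,e_c)}{h_{bc}}=\sum\g{(\nabla_{e_b}C)(e_a,e_a,e_c)}{h_{bc}}\,.$$
Differentiate the first identity along $e_a$ and sum over $a$. Differentiate the second one along $e_b$, pair it with $h_{bc}$, and sum over $b,c$. By~\eqref{eq:mixed} we have $C(\theta,e_b,e_c)_N=|\theta|^2h_{bc}$, so the results are
$$\sigma+(m+2)|\theta|^2|h|^2+|C|^2=0\,,\qquad\sigma+2|\theta|^2|h|^2+m^2\kappa^2|\theta|^2=0\,.$$
Subtracting them gives
$$|C|^2+m\,|\theta|^2\big(|h|^2-m\kappa^2\big)=0\,.$$
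Since $P$ is not umbilical, $|h|^2>m\kappa^2$. This proves~\eqref{eq:goal}.

\paragraph{Case 2: $P$ has a Euclidean factor.}
By Lemma~\ref{le:model}(d), $D=\R u\oplus V$, where the unit vector $u$ spans the nullity of $R|D$. Moreover, $R|V$ is the curvature tensor of an irreducible, non-Hermitian symmetric space of rank at least two.

By~\eqref{eq:sp}, the operators $R(x,y)$ annihilate $G$, and hence $R$. So $M$ is semisymmetric, and Szab\'o's theorem~\cite{Sz} applies (see also~\cite{BKV}). It states that near each point of an open dense set, $M$ is a product of locally symmetric spaces, real cones, K\"ahlerian cones and manifolds of conullity two, the latter including surfaces.

In a factor of the last three kinds, the curvature tensor at a point is of constant curvature or K\"ahlerian, up to a Euclidean summand. Therefore the irreducible summand $V$ of $R$ is tangent to a locally symmetric de Rham factor. By continuity, the distribution $V$ and the tensor $R|V$ are parallel wherever $D$ is defined. In particular, $\theta=0$, the scale $\kappa$ is constant, and $R|D$ is parallel along the totally geodesic leaves of $D$.

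Next, $G|D$ is parallel along these leaves. In a parallel frame along a curve, $G|D$ stays in one orbit of $\mathrm O(m)$. So $\nabla_x(G|D)=\Omega\cdot G|D$ for some $\Omega\in\mathfrak{so}(D)$, and then $\Omega\cdot R|D=0$. Hence $\Omega u=0$, and $\Omega$ belongs to the isotropy algebra of the irreducible symmetric space with curvature tensor $R|V$. That algebra is spanned by the curvature operators, which annihilate $G$. Thus $\nabla_x(G|D)=0$.

Given $x_1,\ldots,x_5\in D$, let $\Psi_{ij}$ be the inner product of $h(x_i,x_j)$ with the value of $C$ on the other three vectors. The parallelity of $G|D$ means that $\Psi_{ij}=-\Psi_{kl}$ for disjoint pairs. Hence
$$\Psi_{12}=-\Psi_{34}=\Psi_{15}=-\Psi_{23}=\Psi_{45}=-\Psi_{12}\,,$$
so $C|D$ is orthogonal to $N$. By Lemma~\ref{le:codazzi}(b) and Lemma~\ref{le:model}(c), there is a normal field $\zeta$ with
$$C(x,\cdot,\cdot)=c_x\,\zeta\quad\text{on }D\,,\qquad\text{where }c_x:=G(u,x,\cdot,\cdot)\,.$$

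Now differentiate $\g{C(x,y,w)}{h(y',w')}=0$ along $x'\in D$. Since $\nabla C$ is symmetric, $\g{C(x,y,w)}{C(x',y',w')}$ is symmetric in $x,x'$. This means
$$\g\zeta\zeta\,(c_x\otimes c_{x'}-c_{x'}\otimes c_x)=0\,.$$
The map $x\mapsto c_x$ is injective by Lemma~\ref{le:model}(d), so $\g\zeta\zeta=0$. If $\E$ is Euclidean, then $\zeta=0$. If $Q$ is hyperbolic, then $\g hf=-\g\cdot\cdot$ implies $\g Cf=0$. So $\zeta$ is orthogonal to the timelike vector $f$, and again $\zeta=0$. This proves~\eqref{eq:goal}.

\subsection{Flexible blocks}
If $P$ is $\Sph^m$ or $\RP^m$, put $V:=D$. If $P=\Sph^1\cdot\Sph^k$, let the unit vector field $u$ span the nullity of $R|D$, and put $V:=D\cap u^\bot$. In the latter case the model gives
\begin{equation}\label{eq:segre}
h(u,u)=\eta\,,\qquad h(x,y)=\g xy\,\eta\,,\qquad\g{h(u,x)}{h(u,y)}=\kappa^2\g xy\qquad(x,y\in V)\,.
\end{equation}
In all cases $\dim V\geq2$, and $R$ is the direct sum of $R|V^\bot$ and a tensor of constant positive curvature on $V$.

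\paragraph{Step 1: $V$ is umbilical.}
We claim that there is a section $\vartheta$ of $V^\bot$ with
\begin{equation}\label{eq:umb}
(\nabla_xy)_{V^\bot}=\g xy\,\vartheta\,,\qquad Z(\kappa)=\kappa\,\g\vartheta Z\qquad(x,y\in V,\ Z\in V^\bot)\,.
\end{equation}
If $V=D$, we take $\vartheta:=\theta$. In the Segre case, write $v=tu$ and $\alpha(w,x):=\g{\nabla_wx}u$ for $w,x\in V$. By~\eqref{eq:v} and~\eqref{eq:segre},
$$C(w,x,y)_N=-h\big(u,\ t\g xy\,w+\alpha(w,x)\,y+\alpha(w,y)\,x\big)\qquad(w,x,y\in V)\,.$$
This expression is symmetric in $w,x$, and $h(u,\cdot)$ is injective. For orthonormal $w,x$ and $y=x$ we obtain
$$t\,w+2\alpha(w,x)\,x=\alpha(x,w)\,x+\alpha(x,x)\,w\,.$$
Thus $\alpha(x,x)=t$ and $\alpha(x,w)=2\alpha(w,x)$. Interchanging $w$ and $x$ gives $\alpha(w,x)=0$. So $\alpha=t\g\cdot\cdot$, and~\eqref{eq:umb} holds with $\vartheta:=\theta+v$. In this case $\kappa$ is constant along $V$, by~\eqref{eq:v}.

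\paragraph{Step 2: $M$ is a warped product.}
Let $x,y,w$ be sections of $V$, and let $Z,Z'$ be sections of $V^\bot$. The direct sum structure of $R$ gives
$$\g{(\nabla_ZR)(x,y)Z'}w=-\g{R(x,y)\nabla_ZZ'}w\,,\qquad\g{(\nabla_xR)(y,Z)Z'}w=0\,.$$
By the second Bianchi identity, $R(x,y)\nabla_ZZ'=0$. Hence $V^\bot$ is autoparallel.

Furthermore, $R(x,y)V\subset V$ and $\dim V\geq2$. So the Codazzi equation of the umbilical leaves of $V$ in $M$ shows that $(\nabla_x\vartheta)_{V^\bot}=0$. By Hiepko's theorem~\cite{Hi}, $M$ is locally a warped product $B\times_\rho L$ with $TL=V$ and $\vartheta=-\nabla\log\rho$.

Since $R(V,V^\bot)=0$, we have $\Hess\rho=0$ on $B$. In particular, $a:=|\nabla\rho|$ is constant. The profile is semiparallel: its second fundamental form is $h|V^\bot$, which is $h|D'$ or the direct sum of $h|D'$ and a one-dimensional block.

Below, $Z$ and $Y$ denote vector fields on $B$ and $L$, and $f_Z:=df(Z)$. Then
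\begin{equation}\label{eq:ZY}
Z(f_Y)=Z(\log\rho)\,f_Y+h(Z,Y)\,.
\end{equation}

\paragraph{Step 3: $P$ is $\Sph^m$ or $\RP^m$.}
Here $h(Z,Y)=0$. By~\eqref{eq:ZY}, $f_Y/\rho$ is independent of $b\in B$. Thus $f=F_0+\rho g$ with an isometric immersion $g:L\to\E$, and
$$\rho\,h^g(Y,Y')=h(Y,Y')+\rho^2\g Y{Y'}_L\,\vartheta\,.$$
If $P=\Sph^m$, then $g$ is umbilical with non-zero spacelike mean curvature vector, so it is part of a round sphere. In general, as $\vartheta$ is tangent to $M$, the tensor $G^g$ of $g$ is
\begin{equation}\label{eq:Gg}
G^g=\rho^{-2}\,G|TL+a^2\g\cdot\cdot_L\otimes\g\cdot\cdot_L\,.
\end{equation}
For $P=\RP^m$ this is~\eqref{eq:Ver} with parameter $a$. This proves Theorem~\ref{th:split}(b).

\paragraph{Step 4: $P=\Sph^1\cdot\Sph^k$.}
By~\eqref{eq:segre} and~\eqref{eq:umb}, the leaves of $V$ are umbilical in $\E$, with spacelike mean curvature vector $\eta+\vartheta\neq0$. So they are parts of round spheres. Rescale $\rho$ such that $L$ is open in the unit sphere $\Sph^k\subset\R^{k+1}$. Then
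\begin{equation}\label{eq:U}
f(b,y)=F_0(b)+\rho(b)\,U(b)\,y\,,\qquad\eta+f_\vartheta=-\rho^{-1}Uy\,,
\end{equation}
where $U(b):\R^{k+1}\to\E$ is a linear isometric embedding. Eq.~\eqref{eq:ZY} becomes
$$\rho\,Z(U)\,Y=h(Z,Y)=\g Zu\,h(u,Y)\qquad(Y\bot y)\,.$$
Since $k\geq2$, any two points of $L$ are orthogonal to a common vector $Y\neq0$. The hyperplane $u^\bot\subset TB$ is the kernel of $Z\mapsto Z(U)Y$, so it does not depend on $y$. Hence $u$ is a vector field on $B$.

Put $\omega:=\kappa\g u\cdot$ and $U':=\kappa^{-1}u(U)$. Then
$$dU=\omega\,U'\,,\qquad h(u,Y)=\rho\kappa\,U'Y\,.$$
By~\eqref{eq:segre}, and since $h(u,Y)$ is normal,
$$\g{U'Y}{U'Y'}=\g Y{Y'}_L\,,\qquad\g{U'Y}{UY'}=0\qquad(Y,Y'\bot y)\,.$$
As $y$ varies, these pairs $(Y,Y')$ fill a set with non-empty interior. So $U'$ is isometric, and its image is orthogonal to that of $U$.

For each $Z$, the expression
\begin{equation}\label{eq:fZ}
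f_Z=Z(F_0)+Z(\rho)\,Uy+\rho\,\omega(Z)\,U'y
\end{equation}
is an affine function of $y$ whose linear part is a scalar combination of $U$ and $U'$. By~\eqref{eq:U}, the same is true of $\eta$. Comparing linear parts in
$$Z(f_u)=f_{\nabla_Zu}+\g Zu\,\eta$$
shows that $Z(U')$ is also a scalar combination of $U$ and $U'$. The orthonormality relations then force $dU'=-\omega\,U$.

It follows from $d^2U=0$ that $\omega$ is closed, say $\omega=d\varphi$. Thus $U=\cos\varphi\,U_0+\sin\varphi\,U_1$ with constant isometric embeddings $U_0,U_1$ whose images are orthogonal. Identifying the sum of these images with $\C^{k+1}$, we get $\rho\,Uy=zy$ with $z=\rho e^{\ii\varphi}$.

The vector $f_Z$ is orthogonal to the tangent vector $UY$ and to the normal vector $U'Y$. By~\eqref{eq:fZ}, $dF_0$ is therefore orthogonal to $\C^{k+1}$. Finally, $\nabla\varphi=\kappa u$ and $h(u,Z)=\g uZ\,\eta$, and by~\eqref{eq:U} the vector $\eta$ is the normal component of $-\rho^{-2}zy$. This proves Theorem~\ref{th:split}(c).

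\subsection{The converse}\label{se:conv}
Case (a) is clear. In case (b), we have $h(TB,TL)=0$, and $h|TB=\nabla dF_0$ is independent of $y$. The Gau{\ss} equation and $\Hess\rho=0$ show that $h$ is the direct sum of $h|TB$ and $h|TL$. The latter is umbilical or, by~\eqref{eq:Gg}, the second fundamental form of a Veronese embedding. So $f$ is semiparallel.

For case (c), and for later use, we compute the second fundamental form of a rotation immersion~\eqref{eq:rot}. Here $\R^d$ may be replaced by a Lorentzian space. Identify $\K_j$ with the line $\K_j\,g_j(y_j)$, and let $h_j$ be the second fundamental form of $g_j$ in its sphere. The induced metric is the warped product with warping functions $\rho_j$.

For $Z,Z'\in TB$ and $Y,Y'\in TL_j$, differentiation gives $h(TL_i,TL_j)=0$ for $i\neq j$, and
\begin{equation}\label{eq:hrot}
\begin{gathered}
h(Z,Z')=h^F(Z,Z')\,,\qquad h(Z,Y)=d\varphi_j(Z)\,\ii f_Y\,,\\
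h(Y,Y')=z_j\,h_j(Y,Y')+\g Y{Y'}\,\eta_j\,.
\end{gathered}
\end{equation}
The terms $\ii f_Y$ and $z_jh_j(Y,Y')$ are orthogonal to the ambient space of $F$. The tangential part of the vector $z_j\in\K_j$ is $\rho_j\nabla\rho_j$. Using this and computing the Hessian of $|z_j|^2$, we obtain
\begin{equation}\label{eq:etas}
\g{\eta_i}{\eta_j}=\frac{\delta_{ij}-\g{\nabla\rho_i}{\nabla\rho_j}}{\rho_i\rho_j}\,,\qquad
\g{h^F}{\eta_j}=d\varphi_j\otimes d\varphi_j-\frac{\Hess\rho_j}{\rho_j}\,.
\end{equation}

In case (c) there is only one index $j$. Pairing $h^F(\nabla\varphi,\cdot)=d\varphi\otimes\eta$ with $\eta$ gives $\g\eta\eta=|\nabla\varphi|^2$. Put $u:=\nabla\varphi/|\nabla\varphi|$. By~\eqref{eq:hrot} and~\eqref{eq:etas}, $h$ is the direct sum of $h^F|u^\bot$ and of its restriction to $\R u\oplus TL$. The first summand is a direct summand of $h^F$, and the second is the second fundamental form of $\Sph^1\cdot\Sph^k$. So $f$ is semiparallel. \qed

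\section{Proof of Theorem~\ref{th:main}}\label{se:main}
\paragraph{Admissible rotation immersions are semiparallel.}
By~\eqref{eq:etas}, the $\eta_j$ are mutually orthogonal. If $\K_j=\C$, put $u_j:=\nabla\varphi_j/|\nabla\varphi_j|$. As in Section~\ref{se:conv}, we have $|\eta_j|=|\nabla\varphi_j|\neq0$ and $h^F(u_j,\cdot)=\g{u_j}\cdot\,\eta_j$. The symmetry of $h^F$ then shows that the $u_j$ are mutually orthogonal. Let $W\subset TB$ be the orthogonal complement of their span.

By~\eqref{eq:hrot} and~\eqref{eq:etas}, $h$ is the direct sum of the following pieces:
\begin{itemize}
\item $h^F|W$, which is semiparallel by Definition~\ref{de:adm}(a);
\item its restrictions to $\R u_j\oplus TL_j$ for $\K_j=\C$, which have Segre models;
\item its restrictions to $TL_j$ for $\K_j=\R$, which are umbilical or, by~\eqref{eq:Gg}, have Veronese models.
\end{itemize}
So the immersion is semiparallel. Extrinsic products preserve this property.

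\paragraph{The normal form.}
Let $p$ be regular, and apply Theorem~\ref{th:split} to each block of dimension at least two. The rigid blocks split off as extrinsic factors. So do the blocks in case (b) for which $\rho$ is constant, by Moore's lemma~\cite{Mo}. These are factors of the first two kinds. We remove them and number the remaining blocks of dimension at least two by $j=1,\ldots,k$.

Consider one of them in case (b), so that $\nabla\rho\neq0$. We normalize $f=F_0+\rho g$ as in N\"olker's theorem~\cite{No}. Let $\E'$ be the span of the images of $dg$. Changing $F_0$, we may assume that $g$ takes values in $\E'$. Let $F'$ be the $\E'$-component of $F_0$. Then
$$dF'(Z)+Z(\rho)\,g\ \bot\ dg\qquad\text{for all }Z\in TB\,.$$
No non-zero vector of $\E'$ is orthogonal to all images of $dg$. Hence $dF'=c\,d\rho$ for a constant vector $c$, and $|g+c|$ is constant. Replace $g$ by $g+c$, rescale and translate. Then $f=(F_0,\rho g)$, where $g$ takes values in the unit sphere of $\E'$.

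Thus in both cases (b) and (c), the $j$-th block provides a distribution $V_j$, a submersion $y_j$ onto $L_j$ with kernel $V_j^\bot$, and a subspace $\E_j\subset\R^n$. This subspace is spanned by the images $df(V_j)$. The $\E_j$-component of $f$ is $z_j\,g_j(y_j)$ up to a constant, while $z_j$ and the $\E_j^\bot$-component of $f$ are constant along $V_j$.

Let $i\neq j$. The field $\nabla\rho_j$ is parallel on the leaves of $V_j^\bot$, so it is orthogonal to the positively curved summand $V_i$. The field $\nabla\varphi_j$ lies in the $j$-th block, so it is orthogonal to $V_i$ as well. Hence the $\E_j$-component of $f$ is constant along $V_i$, which means that $\E_i\bot\E_j$. After a translation we therefore have
$$f=(f_0,z_1g_1(y_1),\ldots,z_kg_k(y_k))\,.$$

The differential of $(f_0,z_1,\ldots,z_k)$ vanishes on each $V_j$ and is isometric on $\bigcap_jV_j^\bot$. So this map locally equals $F\circ\pi$, with a submersion $\pi:M\to B$ and an immersion $F$. Moreover, $(\pi,y_1,\ldots,y_k)$ is a local diffeomorphism. Thus $f$ is a rotation immersion.

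Since $p$ is regular, $h^F=h|\bigcap_jV_j^\bot$ is, near $p$, a direct sum of a zero map and of one-dimensional summands. This gives Definition~\ref{de:adm}(a). The $\rho_j$ are affine by Theorem~\ref{th:split}. Their gradients are mutually orthogonal by~\eqref{eq:etas}, because the $\eta_j$ are the mean curvature vectors of different blocks. The remaining conditions are contained in Theorem~\ref{th:split}(b) and (c). \qed

\section{Proof of Corollary~\ref{co:rigid}, Theorem~\ref{th:complete} and Corollary~\ref{co:intrinsic}}\label{se:global}
\begin{proof}[Proof of Corollary~\ref{co:rigid}]
The set of points whose tangent space is a sum of rigid blocks is open by Lemma~\ref{le:cont}(a). On this set $f$ is parallel and the scales are locally constant, by Theorem~\ref{th:split}(a). Lemma~\ref{le:cont}(b) shows that each of its components is closed. So the set is all of $M$.

For the last assertion, note that a non-zero $D_0$ or a flexible block contributes a Euclidean factor or a factor of constant curvature to $R$.
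\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:complete}]
We first show that $\vartheta=0$ for every flexible block of dimension at least two. Assume that $\vartheta_p\neq0$, and let $\gamma$ be the unit speed geodesic in the direction of $\vartheta_p$.

Since $\Hess\rho=0$, the curve $\gamma$ is an integral curve of $\vartheta/|\vartheta|$, and $1/|\vartheta|=\rho/a$ decreases along it at unit rate. By~\eqref{eq:umb}, $\kappa\rho$ is constant along $\gamma$. Hence
$$\kappa(\gamma(s))=\frac{\kappa(p)}{1-s\,|\vartheta_p|}$$
as long as the block can be continued along $\gamma$. Since the scale increases, Lemma~\ref{le:cont} allows us to continue the block for all $s<1/|\vartheta_p|$. Then $h$ is unbounded on a compact segment of $\gamma$, a contradiction.

So $\rho$ is constant in all cases of Theorem~\ref{th:split}. In case (b), the block is then a local extrinsic factor. In case (c), Eq.~\eqref{eq:etas} gives $|\nabla\varphi|=|\eta|=1/\rho$. Thus $|dz(u)|=1$, which forces $dF_0(u)=0$, while $dz$ vanishes on $u^\bot$. Hence $F$ is locally an extrinsic product with a circle, and $f$ locally splits off $\Sph^1\cdot\Sph^k$.

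Consequently, every block of dimension at least two is a parallel distribution where it is defined. Its scale is locally constant unless its model is $\RP^2$; for $\RP^m$ with $m\geq3$ this is Schur's lemma.

Fix a model of dimension at least two, other than $\RP^2$, and fix its size. By Lemma~\ref{le:cont}, the blocks with this model form a covering space of $M$, if there are any. As $M$ is simply connected, each of them extends to a global parallel distribution. De Rham's theorem and Moore's lemma split these off as the factors $f_1,\ldots,f_s$.

All blocks of the remaining factor $f_0$ are circles or have the model $\RP^2$, and the latter split off locally. This gives (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:intrinsic}]
For (a), apply Theorem~\ref{th:main}. On the flat manifold $B$, choose Cartesian coordinates such that each non-constant $\rho_j$ equals $a_jt_j$ for one of the coordinates $t_j$. The metric of the rotation immersion then splits into a Euclidean factor, the $L_j$ with constant $\rho_j$, and the cones $dt_j^2+t_j^2\,a_j^2ds_{L_j}^2$. Since $R|V_j$ has constant positive curvature at each point, the metric $a_j^2ds_{L_j}^2$ has pointwise constant curvature greater than $1$. Schur's lemma completes the proof.

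In (b), there is exactly one block of dimension at least two at each point, and its model is $\Sph^2$, $\RP^2$ or $\Sph^1\cdot\Sph^2$. The associated distribution $V$ is the orthogonal complement of the nullity of $R$. By~\eqref{eq:umb}, $(\nabla_xZ)_V=-\g\vartheta Z\,x$ for $x\in V$ and every section $Z$ of the nullity. So $M$ is of planar type.
\end{proof}

\appendix
\section{Symmetric R-spaces}
We recall the construction of the models, see~\cite{KN,Fe}. Let $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$ be a simple real graded Lie algebra with grading element $E$. Choose a Cartan involution $\tau$ with $\tau E=-E$, and let $\fg=\fk\oplus\fp$ and $\fg_0=\fk_0\oplus\fp_0$ be the Cartan decompositions. Equip $\fp$ with a positive multiple of the Killing form. The model $P$ is the orbit of $E$ in $\fp$ under the adjoint group of $\fk$.

Its normal space at $E$ is $\fp_0$, and we identify its tangent space with $\fg_1$ by $X\mapsto X-\tau X$. Then
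$$S_\xi=-\ad\xi\,,\qquad\Lambda(X,Y)=-2\ad[X,\tau Y]\qquad\text{on }\fg_1\,.$$
The algebra $\fg_0=[\fg_1,\fg_{-1}]$ acts faithfully and irreducibly on $\fg_1$.

The \emph{projective} gradings are those of $\mathfrak{sl}(m+1,\R)$ and $\mathfrak{sl}(m+1,\C)$ which give $P=\RP^m$ and $P=\C\mathrm P^m$. For every other grading, the first prolongation of $\fg_0$ is as small as possible (see~\cite[\S5]{Ya} or~\cite[\S3.3]{CS}):
\begin{quote}
every linear map $c:\fg_1\to\fg_0$ with $[c(X),Y]=[c(Y),X]$ for all $X,Y$ is of the form $c(X)=[X,Z]$ with $Z\in\fg_{-1}$.
\end{quote}

\begin{lemma}\label{le:model}
Let $P$ be a model of dimension $m$, with mean curvature vector $\eta$ and space of shape operators $\scrS$.
\begin{enumerate}
\item The operators $\Lambda(x,y)$ act irreducibly. We have $\kappa=|\eta|>0$ and $S_\eta=\kappa^2\Id$.
\item An element of $\scrS$ which commutes with $\scrS$ is a multiple of $\Id$.
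\item If $m\geq2$ and $P\neq\RP^m$, then every element of $\scrS^{(1)}$ is of the form $G(v,\cdot,\cdot,\cdot)$ with $v$ in the nullity of $R$.
\item If $P$ is rigid and has a Euclidean factor, then it is locally isometric to $\R\times P'$, where $P'$ is irreducible, non-Hermitian and of rank at least two. For a unit vector $u$ in the nullity of $R$, the map $x\mapsto G(u,x,\cdot,\cdot)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b): The $\Lambda(x,y)$ span $\fg_0$, which acts irreducibly. By the invariance of the Killing form, an element $\xi\in\fp_0$ commutes with $\fp_0$ if and only if it commutes with $\fk_0$. In that case $S_\xi$ is a self-adjoint operator commuting with $\fg_0$, hence a multiple of $\Id$. This proves (b).

The same argument applies to $\eta$, which is invariant under the isotropy algebra $\fk_0$. Taking the trace gives $S_\eta=|\eta|^2\Id$, and $\eta\neq0$ because $S_E=-\Id$.

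For (c): Let $c\in\scrS^{(1)}$. If the grading is not projective, then $c(x,\cdot,\cdot)$ is the bilinear form of $\Lambda(x,v)$, for some fixed $v$. This operator is self-adjoint, so $R(x,v)=0$ for all $x$, and $c=G(v,\cdot,\cdot,\cdot)$.

For $P=\C\mathrm P^m$, the shape operators commute with the complex structure $J$. Then $c(x,Jy,z)$ is skew in $y,z$ and symmetric in $x,z$, so it vanishes.

For (d): By the classification~\cite{KN}, the models with a Euclidean factor are $\Sph^1$, $\Sph^1\cdot\Sph^k$, and
$$\mathrm U(n)/\mathrm O(n)\,,\quad\mathrm U(n)\,,\quad\mathrm U(2n)/\mathrm{Sp}(n)\quad(n\geq3)\,,\qquad\Sph^1\cdot\mathrm E_6/\mathrm F_4\,.$$
For the last four, $P'$ is $\mathrm{SU}(n)/\mathrm{SO}(n)$, $\mathrm{SU}(n)$, $\mathrm{SU}(2n)/\mathrm{Sp}(n)$ and $\mathrm E_6/\mathrm F_4$, respectively.

These models are the Shilov boundaries of bounded symmetric domains of tube type. They are Lagrangian in $\C^m$ and invariant under multiplication by $e^{\ii\varphi}$, and $u$ is tangent to the orbits of this action. Hence $h(u,x)=\pm\kappa\,\ii x$, and $G(u,x,u,x)=\kappa^2|x|^2$. This gives the injectivity.
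\end{proof}

\end{document}
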